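\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Elementary enumeration of Cayley digraphs]{Elementary asymptotic enumeration of Cayley digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Morris and Spiga, conjectured by Babai and Godsil, that almost all Cayley digraphs are digraphical regular representations (DRRs). More precisely, we show that a group of order $r$ has at most $2^{3r/4+o(r)}$ connection sets that fail to give a DRR. This improves the bound of Morris and Spiga, and the constant $3/4$ is best possible. The proof is self-contained and does not use the Classification of Finite Simple Groups. Its main step recovers an automorphism from a small random sample.
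\end{abstract}

\keywords{Cayley digraph, regular representation, DRR, automorphism group, asymptotic enumeration, probabilistic method}
\maketitle

\section{Introduction}

\subsection{Background and main results}

Throughout, groups and digraphs are finite, and loops are allowed. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Gamma(R,S)$ has the elements of $R$ as its vertices, and has an arc from $x$ to $y$ exactly when $yx^{-1}\in S$. Right multiplications preserve arcs, so $\Aut(\Gamma(R,S))$ always contains a regular copy of $R$. If it contains nothing else, then $\Gamma(R,S)$ is a \emph{digraphical regular representation}, or \emph{DRR}.

Babai and Godsil~\cite{BaGo,Go} conjectured that this is what happens for almost every $S$, and they proved it for nilpotent groups of odd order. Abelian groups were settled by Dobson, Spiga and Verret~\cite{DSV}. Morris and Spiga then proved the full conjecture, in the following quantified form.

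\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{MS}}]\label{th:MS}
There is an absolute constant $b>0$ such that every group $R$ of sufficiently large order $r$ has at most
$$2^{r-br^{0.499}/(4(\log_2 r)^3)+2}$$
subsets $S$ for which $\Gamma(R,S)$ is not a $\mathrm{DRR}$. In particular, the proportion of subsets giving a $\mathrm{DRR}$ tends to $1$ as $r\to\infty$, uniformly in $R$.
\end{theorem}

Their proof studies the permutation groups having $R$ as a maximal subgroup. It uses Lubotzky's enumeration of boundedly generated groups~\cite{Lub}, an analysis of each O'Nan--Scott type, and the factorisations of almost simple groups. It therefore rests on the Classification of Finite Simple Groups. Xia and Zheng~\cite{XZ} carried this strategy over to undirected graphs. The recent theorem of Su and Xia~\cite{SX}, that all but a proportion $2^{-n/4+o(n)}$ of the vertex-transitive digraphs of order $n$ are Cayley digraphs, also uses the Classification. We know of no earlier proof of Theorem~\ref{th:MS} that avoids it.

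In this paper we prove a stronger statement by elementary counting.

\begin{theorem}\label{th:main}
Every group $R$ of order $r$ has at most
$$2^{\frac34r+37r^{2/3}(\log_2 r)^{5/3}}$$
subsets $S$ for which $\Gamma(R,S)$ is not a $\mathrm{DRR}$.
\end{theorem}

The exponent here is $3r/4+o(r)$, while that in Theorem~\ref{th:MS} is $r-o(r)$. Thus Theorem~\ref{th:MS} follows, with any fixed $b>0$. As in~\cite{MS}, so does the directed case of Xu's conjecture~\cite{Xu} that $R$ is almost always normal in $\Aut(\Gamma(R,S))$. We also obtain a sharper form of the unlabelled result~\cite[Theorem~1.5]{MS}.

\begin{theorem}\label{th:unlabelled}
Among the isomorphism classes of Cayley digraphs on a group of order $r$, the proportion that are not $\mathrm{DRR}$s is at most $2^{-r/4+o(r)}$.
\end{theorem}

\subsection{Notation, and outline of the proof of Theorem~\ref{th:main}}

From now on $R$ is a group of order $r$, which we identify with its right regular representation in $\Sym(R)$. We write $x^g$ for the image of $x\in R$ under a permutation $g$, and $G_x$ for the stabiliser of $x$ in $G\le\Sym(R)$. All $o(r)$ terms depend on $r$ only.

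The proof has three steps. First, we discard the few sets $S$ for which two vertices of $\Gamma(R,S)$ have nearly the same in-neighbours (Lemma~\ref{l:sep}). Second, we check that a given permutation outside $R$ is an automorphism of at most $2^{3r/4}$ Cayley digraphs on $R$ (Lemma~\ref{l:one}). These two steps form Section~\ref{sec:reduction}. Third, in Section~\ref{sec:count}, we show that the digraphs that were not discarded have only $2^{o(r)}$ automorphisms \emph{between them}. A union bound over these permutations proves the theorem.

\subsection{Sources of the ideas, and outline of the end of the paper}

Lemma~\ref{l:one} is a form of~\cite[Lemma~3.1]{MS}, and we include its short proof. Combining it with a union bound is also an idea of Morris and Spiga, who do this for overgroups of $R$ of small order~\cite[Theorem~3.3]{MS}. The third step starts from an idea of Babai~\cite{Ba80,Ba81}: if every two vertices are distinguished by many vertices, then a small random set $B$ distinguishes all pairs, and so an automorphism of a \emph{known} digraph is determined by its restriction to $B$. Counting objects by means of small fingerprints is familiar from the work of Kleitman and Winston~\cite{KW} and from the container method.

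What we add is Lemma~\ref{l:sample}, which shows that for Cayley digraphs one need not know the digraph. Small samples of $S$ and of its complement are enough, because each element of $R$ governs $r$ potential arcs. This lemma replaces all of the structure theory in~\cite{MS}.

Section~\ref{sec:unlabelled} proves Theorem~\ref{th:unlabelled}, and Section~\ref{sec:comments} discusses sharpness and undirected graphs. Neither is needed for Theorem~\ref{th:main}. We use the following estimate more than once.

\begin{remark}\label{r:subsets}
For real $t\ge0$, a set of cardinality $n\ge 1$ has at most $2n^t$ subsets of cardinality at most $t$. Indeed, each non-empty one is the set of entries of a sequence of length $\lfloor t\rfloor$.
\end{remark}

\section{Preliminary lemmas: reduction to counting permutations}\label{sec:reduction}

Theorem~\ref{th:main} is clear for $r=1$. For $2\le r<2^{12}$ its bound exceeds $2^r$, since then $r<16r^{2/3}$. We therefore assume that $r\ge2^{12}$, and we set
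$$d:=\frac{r}{8\log_2 r},\qquad p:=3\left(\frac{(\log_2 r)^2}{r}\right)^{1/3}.$$
As $27(\log_2r)^2\le r$ in this range, we have
\begin{equation}\label{eq:p}
0<p\le1\qquad\text{and}\qquad p^3d=\tfrac{27}{8}\log_2 r\ge3\ln r.
\end{equation}

\begin{definition}\label{d:sep}
A subset $S$ of $R$ is \emph{separating} if $|aS\setminus S|\ge d$ for every $a\in R\setminus\{1\}$. We write $\mathcal A\subseteq\Sym(R)$ for the union of the groups $\Aut(\Gamma(R,S))$ over all separating subsets $S$ of $R$.
\end{definition}

\begin{lemma}\label{l:sep}
At most $2r\cdot2^{3r/4}$ subsets of $R$ are not separating.
\end{lemma}

\begin{proof}
Fix $a\ne1$, and suppose that $|aS\setminus S|<d$. As $|aS|=|S|$, the symmetric difference $D:=aS\mathbin{\triangle}S$ has fewer than $2d$ elements. By Remark~\ref{r:subsets}, there are at most $2r^{2d}=2\cdot2^{r/4}$ possibilities for $D$.

Now $ax\in D$ if and only if exactly one of $x$ and $ax$ lies in $S$. So, given $D$, knowing whether $x\in S$ determines $S$ on the whole coset $\langle a\rangle x$. There are at most $r/2$ such cosets, and hence at most $2^{r/2}$ sets $S$ for each $D$. The lemma follows by summing over $a$.
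\end{proof}

\begin{lemma}[{see~\cite[Lemma 3.1]{MS}}]\label{l:one}
For each $g\in\Sym(R)\setminus R$, there are at most $2^{3r/4}$ subsets $S$ of $R$ with $g\in\Aut(\Gamma(R,S))$.
\end{lemma}

\begin{proof}
Let $G:=\langle R,g\rangle$. Since $G$ is transitive and $|G|>r$, we have $G_1\neq1$. Let $F$ be the set of points fixed by $G_1$, and let $y\in F$. Then $G_1\le G_y=y^{-1}G_1y$, so $G_1=G_y$. The set of points fixed by $y^{-1}G_1y$ is $Fy$, and hence $Fy=F$. Thus $F$ is a subgroup of $R$. It is proper because $G_1\ne1$, so $|F|\le r/2$. Consequently $G_1$ has at most $|F|+(r-|F|)/2\le3r/4$ orbits.

If $g\in\Aut(\Gamma(R,S))$, then $G\le\Aut(\Gamma(R,S))$. Hence $S$, being the out-neighbourhood of $1$, is a union of these orbits.
\end{proof}

\section{Estimating the cardinality of $\mathcal A$}\label{sec:count}

\subsection{Recovering an automorphism from a sample}

\begin{lemma}\label{l:sample}
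For each $g\in\mathcal A$, there are subsets $B,U,V$ of $R$ with $|B|+|U|+|V|\le4pr$ and
\begin{equation}\label{eq:cover}
\{(x,y)\in R\times R\mid y\ne x^g\}=\{(u\cdot b,\ v\cdot b^g)\mid b\in B,\ u\in U,\ v\in V\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a separating set $S$ with $g\in\Aut(\Gamma(R,S))$. Choose random subsets
$$B\subseteq R,\qquad U\subseteq S,\qquad V\subseteq R\setminus S$$
by including each eligible element with probability $p$, all these choices being independent.

The inclusion $\supseteq$ in~\eqref{eq:cover} holds for every outcome. Indeed, there is an arc from $b$ to $u\cdot b$ but none from $b^g$ to $v\cdot b^g$, so $g$ cannot map $u\cdot b$ to $v\cdot b^g$.

For the other inclusion, fix $(x,y)$ with $y\neq x^g$, and set
$$a:=y(x^g)^{-1}\ne1,\qquad W:=\{b\in R\mid xb^{-1}\in S\text{ and }y(b^g)^{-1}\notin S\}.$$
Since $g$ is an automorphism,
$$xb^{-1}\in S\iff x^g(b^g)^{-1}\in S\iff y(b^g)^{-1}\in aS.$$
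So the bijection $b\mapsto y(b^g)^{-1}$ of $R$ carries $W$ onto $aS\setminus S$, and hence $|W|\ge d$.

For $b\in W$, let $E_b$ be the event that
$$b\in B,\qquad xb^{-1}\in U\qquad\text{and}\qquad y(b^g)^{-1}\in V.$$
This event has probability $p^3$, and when it occurs $(x,y)$ lies in the right-hand side of~\eqref{eq:cover}. The maps $b\mapsto b$, $b\mapsto xb^{-1}$ and $b\mapsto y(b^g)^{-1}$ are injective, so the events $E_b$ depend on pairwise disjoint triples of our random choices. They are therefore mutually independent. By~\eqref{eq:p}, the probability that none of them occurs is
$$(1-p^3)^{|W|}\le e^{-p^3d}\le r^{-3}.$$
Summing over the pairs $(x,y)$, we see that~\eqref{eq:cover} fails with probability at most $1/r$.

Finally, $|B|+|U|+|V|$ has expectation $2pr$, so by Markov's inequality it exceeds $4pr$ with probability at most $1/2$. As $1/r+1/2<1$, some outcome has both of the required properties.
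\end{proof}

The set $S$ was used to find $B$, $U$ and $V$, but it does not appear in~\eqref{eq:cover}. This lets us count the automorphisms for all separating sets at once.

\begin{corollary}\label{c:A}
We have $|\mathcal A|\le2\cdot2^{36r^{2/3}(\log_2 r)^{5/3}}$.
\end{corollary}

\begin{proof}
For $g\in\mathcal A$, take $B,U,V$ as in Lemma~\ref{l:sample}. The three sets $\{(b,b^g)\mid b\in B\}$, $U$ and $V$ determine the right-hand side of~\eqref{eq:cover}, and hence they determine $g$. Together they form a subset of cardinality at most $4pr$ of the disjoint union $(R\times R)\sqcup R\sqcup R$, which has $r^2+2r\le r^3$ elements. By Remark~\ref{r:subsets}, we get $|\mathcal A|\le2r^{12pr}$. This is the stated bound, because $pr=3r^{2/3}(\log_2 r)^{2/3}$.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorems~$\ref{th:MS}$ and~$\ref{th:main}$]
If $\Gamma(R,S)$ is not a DRR, then either $S$ is not separating, or $\Gamma(R,S)$ has an automorphism in $\mathcal A\setminus R$. By Lemmas~\ref{l:sep} and~\ref{l:one} and Corollary~\ref{c:A}, the number of such sets $S$ is at most
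$$(2r+|\mathcal A|)\,2^{3r/4}\le 4\cdot2^{\frac34r+36r^{2/3}(\log_2 r)^{5/3}}\le2^{\frac34r+37r^{2/3}(\log_2 r)^{5/3}}.$$
This proves Theorem~\ref{th:main}, and hence Theorem~\ref{th:MS}.
\end{proof}

\section{Unlabelled digraphs}\label{sec:unlabelled}

We pass from connection sets to isomorphism classes by the argument of~\cite[Section~7]{MS}.

\begin{proof}[Proof of Theorem~$\ref{th:unlabelled}$]
Let $\varphi$ be an isomorphism from a DRR $\Gamma(R,S)$ to $\Gamma(R,S')$. After composing with a right multiplication, we may assume that $\varphi$ fixes $1$, so that $S'=S^\varphi$. Both digraphs have automorphism group $R$, so $\varphi$ normalises $R$. As it fixes $1$, it lies in $\Aut(R)$. Since $R$ is generated by at most $\log_2r$ elements, each isomorphism class of DRRs comes from at most $|\Aut(R)|\le2^{(\log_2r)^2}$ connection sets.

By Theorem~\ref{th:main}, for large $r$ there are therefore at least $2^{r-1-(\log_2r)^2}$ classes of DRRs, and at most $2^{3r/4+o(r)}$ other classes.
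\end{proof}

\section{Remarks and comments}\label{sec:comments}

\subsection{The constant $3/4$}

Let $R=C_2\times C_2\times K$, where $K$ is any group, and let $\alpha\in\Aut(R)$ interchange the first two coordinates. Then $\alpha$ has $r/2$ fixed points and $r/4$ cycles of length $2$, so it preserves exactly $2^{3r/4}$ subsets $S$ of $R$. For each of them, $\alpha$ is a non-identity automorphism of $\Gamma(R,S)$ fixing a vertex. Hence $3/4$ cannot be replaced by a smaller constant in Theorem~\ref{th:main}. We have not tried to optimise the second term of the exponent.

\subsection{Undirected Cayley graphs}

When $S=S^{-1}$, the digraph $\Gamma(R,S)$ is a graph, and a DRR of this kind is called a \emph{GRR}. Let $c$ be the number of distinct sets $\{x,x^{-1}\}$ with $x\in R$, so that $R$ has $2^c$ inverse-closed subsets. Spiga proved the following analogue of Lemma~\ref{l:one}. It is the only result that we use without proof, and we use it only in this subsection.

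\begin{lemma}[{\cite[Section 4]{Sp}; see also~\cite[Section 2]{XZ}}]\label{l:spiga}
Suppose that $R$ is neither abelian of exponent greater than $2$ nor generalised dicyclic, and let $R<G\le\Sym(R)$. Then at most $2^{c-r/96}$ inverse-closed subsets $S$ of $R$ satisfy $G\le\Aut(\Gamma(R,S))$.
\end{lemma}

With this lemma, our argument also gives the theorem of Xia and Zheng~\cite{XZ}, now with an exponentially small proportion of exceptions.

\begin{theorem}
For $R$ as in Lemma~$\ref{l:spiga}$, the proportion of inverse-closed subsets $S$ of $R$ for which $\Gamma(R,S)$ is not a $\mathrm{GRR}$ is at most $2^{-r/96+o(r)}$.
\end{theorem}

\begin{proof}
Replace $d$ by $d/8$ and $p$ by $2p$ in Definition~\ref{d:sep} and in Section~\ref{sec:count}. For large $r$, the conditions~\eqref{eq:p} still hold, so the same proofs give $|\mathcal A|\le2^{o(r)}$. Applying Lemma~\ref{l:spiga} to $\langle R,g\rangle$ for each $g\in\mathcal A\setminus R$, we see that at most $2^{c-r/96+o(r)}$ separating inverse-closed sets fail to give a GRR. It remains to count the inverse-closed sets that are not separating.

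Fix $a\ne1$ and let $X:=\{x\in R\mid x^2=a^{-1}\}$. We claim that $|X|\le3r/4$. Suppose otherwise, and fix $x\in X$. More than $r/2$ elements $y$ satisfy both $y\in X$ and $xy\in X$. For these we have $(xy)^2=y^2$, that is, $y^{-1}xy=x^{-1}$. They lie in one coset of the centraliser of $x$, so this centraliser is $R$. Thus $x=x^{-1}$ and $a=1$, a contradiction.

Form a graph on the $c$ sets $\{x,x^{-1}\}$ by joining, for each $x\in R$, the set containing $x$ to the set containing $ax$ whenever these two sets differ. They do differ when $x\notin X$. So at least $r/8$ vertices of this graph are not isolated, and it has at most $c-r/16$ components. As in Lemma~\ref{l:sep}, an inverse-closed set $S$ is determined by $D=aS\mathbin{\triangle}S$ together with one binary choice for each component. If $|aS\setminus S|<r/(64\log_2r)$, then Remark~\ref{r:subsets} leaves at most $2\cdot2^{r/32}$ possibilities for $D$. Summing over $a$, we find that at most $2r\cdot2^{c-r/32}$ inverse-closed sets are not separating, and the theorem follows.
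\end{proof}

\end{document}
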